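\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Derivation of the Optimal Age\\ over Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source emits a letter every $T_s$ seconds, and an erasure channel without feedback is available every $T_c$ seconds. Najm, Telatar and Nasser found the smallest average age of information in this system when the source and the channel have alphabets of equal size. We give a short, self-contained proof of their formula, valid almost surely for all rates and all clock offsets. One telescoping identity separates the erasures from the two clocks, and what remains is to average arithmetic progressions. No ergodic theorem, renewal theory or Fourier analysis is used. The same identity recovers their results for unequal alphabets. It also shows that random linear codes over $\mathbb{F}_q$, $q\geq3$, are within a factor $q/(q-2)$ of the best linear block codes.
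\end{abstract}

\section{Introduction}
The \emph{age of information}, introduced by Kaul et al. \cite{Kaul11,Kaul12}, measures how stale a monitor's view of a remote process is. If the newest update held at time $t$ was generated at time $u(t)$, the age is $\Delta(t)=t-u(t)$, and the \emph{average age} is
\begin{equation}\label{eq:avg}
\Delta=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\Delta(t)\,\mathrm{d}t.
\end{equation}
See \cite{Survey} for a survey. For erasure channels, Yates et al. in \cite{YNSZ} use renewal-reward theory to compute the average age of fixed-length codes when updates are generated on demand. Najm, Telatar and Nasser in \cite{NTN} give the source its own clock and ask for the best average age without feedback. They treat two cases:
\begin{itemize}
\item \textbf{Case 1}: A message is one channel letter.
\item \textbf{Case 2}: A message consists of $k>1$ channel letters.
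\end{itemize}
Their main result is an exact formula for Case 1 (Theorem~\ref{thm:main} below). For Case 2 they compute the age of random linear codes and show that these codes are asymptotically optimal among linear block codes.

The difficulty in Case 1 is that a reception does not restart the system, because the phase between the two clocks carries over. The proof in \cite{NTN}, which is the only one we know, follows this phase along the random reception times. For an irrational ratio of rates, it proves equidistribution from Weyl's criterion \cite{Weyl}, a correlation estimate for random exponentials, and a strong law for correlated variables. For a rational ratio, it applies the ergodic theorem for Markov chains along residue classes.

We never look at the phase at a random time. The receiver's \emph{lag} behind the sender enters the area under the age curve linearly. Up to an error of mean zero, its contribution is a constant times the advance of the receiver's timestamp, and these advances telescope (Lemma~\ref{lem:frames}). The clocks then enter only through the mean of a deterministic sequence (Lemma~\ref{lem:frac}). The first lemma also covers Case 2, where it replaces the renewal computation and the coupling of \cite{NTN}.

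Several ingredients have precedents. Yates in \cite{Yates20} and Kaswan and Ulukus in \cite{KU} show that age adds up over the hops of a network with renewal updates. The result of \cite{KU} concerns expected age and excludes arithmetic inter-update times, hence periodic clocks. Sch\"offauer and Wunder in \cite{SW} treat periodic clocks on an integer grid with random losses, and estimate the expected age. Computing the area one transmission at a time appears in \cite{YNSZ}, and telescoping the drops of the age is a familiar device in scheduling, for example in Talak et al. \cite{TKM}. Proving almost sure convergence along the squares is Rajchman's argument \cite[Sec.~5.1]{Chung}, which \cite{NTN} also uses. Lemma~\ref{lem:frac} is classical, as is the use of a multiple of an irrational that lies near an integer; see \cite{Miklavc} for an elementary treatment of equidistribution. Our contribution is the reduction by identity \eqref{eq:key}, together with the explicit factor in Theorem~\ref{thm:opt}.

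Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:same} contains the whole proof of the main theorem, and Section~\ref{sec:diff} treats Case 2.

\section{Preliminaries}\label{sec:prelim}
We use the model of \cite{NTN}, and write $[x]=x-\lfloor x\rfloor$ for the fractional part of $x$.
\begin{itemize}
\item \emph{The channel}: Its input alphabet $\mathcal V$ has $q\geq2$ letters, and it is used at the times $iT_c$, $i\geq1$, so its rate is $\mu=1/T_c$. Each letter is erased with probability $\epsilon$, independently of everything else, and otherwise arrives at once. There is no feedback. We assume $0\leq\epsilon<1$, since for $\epsilon=1$ the average age is infinite.
\item \emph{The source}: Message $m\geq1$ is generated at time $t_0^s+mT_s$, where $t_0^s\in\mathbb R$, so the source rate is $\lambda=1/T_s$. The messages are i.i.d. on an alphabet $\mathcal U$, and every letter has positive probability.
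\item \emph{The encoder and decoder}: Each channel input is a function of the messages generated up to and including that instant. After each channel use, the decoder outputs either nothing or a message together with its index. It must never err, so its output is correct whatever the source sequence. The timestamp $u(t)$ is the generation time of the current output, or $t_0^s$ if there is none.
\end{itemize}

\begin{definition}
A coding scheme is a choice of encoder and decoder. The optimal average age $\Delta_\epsilon$ is the infimum of the numbers $a$ such that some coding scheme has average age at most $a$ almost surely.
\end{definition}

A bounded initial time interval does not affect \eqref{eq:avg}. We therefore disregard transmissions that begin before the first message exists.

\section{Optimal Age with Equal Source \& Channel Alphabets}\label{sec:same}
In this section $\mathcal U=\mathcal V$. We identify the best policy and then compute its age.

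\subsection{The Optimal Policy}
The \emph{last-come first-served} (LCFS) policy sends the newest message, uncoded, at every channel use.

\begin{thm}[\cite{NTN}]\label{thm:policy}
Almost surely, the age of any coding scheme is at all times at least the age of LCFS under the same erasure pattern.
\end{thm}
\begin{proof}
Fix the erasure pattern and a time $t$. The channel outputs up to $t$ depend only on the messages generated by the time of the last unerased channel use (on none, if there is no such use). Any other message can be changed without changing these outputs, so it cannot be decoded without error. Among the messages that remain, LCFS delivers the newest, and the decoder reads its index from the clock.
\end{proof}

Thus, once LCFS is shown to have an almost surely constant average age, that constant is $\Delta_\epsilon$. It bounds every other scheme from below even if the limit in \eqref{eq:avg} is replaced by a lower limit.

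\subsection{The Optimal Average Age}
\begin{thm}[\cite{NTN}]\label{thm:main}
Let $\rho=\lambda/\mu$. The average age of LCFS almost surely exists and equals $\Delta_\epsilon$, where:
\begin{itemize}
\item If $\rho$ is irrational,
\begin{equation}\label{eq:irr}
\Delta_\epsilon=\frac1{2\lambda}+\frac{1+\epsilon}{2\mu(1-\epsilon)}.
\end{equation}
\item If $\rho=c/d$ with $c,d$ coprime positive integers,
\begin{equation}\label{eq:rat}
\Delta_\epsilon=\frac1{2\lambda}+\frac{2[-d\lambda t_0^s]-1}{2d\lambda}+\frac{1+\epsilon}{2\mu(1-\epsilon)}.
\end{equation}
\end{itemize}
\end{thm}

The proof uses two lemmas, one about the erasures and one about the clocks. The first allows a delivery delay, which costs no extra work and will serve in Section~\ref{sec:diff}. By the \emph{mean} of a sequence we understand the limit of the averages of its first $N$ terms.

\begin{lemma}\label{lem:frames}
Divide time into frames $[t_l,t_l+P)$, where $t_l=t_1+(l-1)P$. In frame $l$ the sender transmits a message generated at a deterministic time $s_l$, with $s_1\leq s_2\leq\cdots$. Suppose that the sequence $w_l=t_l-s_l$ is nonnegative and bounded, with mean $\bar w$. The message is delivered at time $t_l+D_l$, where the $D_l\in[0,P)\cup\{\infty\}$ are i.i.d. and $\epsilon_p=\Prob(D_1=\infty)<1$. The receiver starts with a deterministic timestamp $u_1\leq s_1$ and keeps the newest message delivered. Then the average age is almost surely
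\begin{equation}\label{eq:frames}
\bar w+\frac P2+\kappa,\qquad\text{where}\quad\kappa=\frac{\E(\min(D_1,P))}{1-\epsilon_p}.
\end{equation}
\end{lemma}
\begin{proof}
Let $u_l$ be the receiver's timestamp just before frame $l$, let $X_l=s_l-u_l\geq0$ be its lag, and let $I_l$ be the indicator of $\{D_l<\infty\}$. Then $X_l$ is a function of $D_1,\ldots,D_{l-1}$, and
\[
u_{l+1}-u_l=I_lX_l,\qquad X_{l+1}=(1-I_l)X_l+(s_{l+1}-s_l).
\]
The second relation gives $\|X_{l+1}\|_2\leq\sqrt{\epsilon_p}\,\|X_l\|_2+P+\sup_j w_j$, so $\E(X_l^2)$ is bounded.

During frame $l$ the age is $t-s_l+X_l$ until the delivery and $t-s_l$ after it. The area under the age curve over this frame is therefore $Pw_l+P^2/2+\min(D_l,P)X_l$. By the choice of $\kappa$, the bounded variable $\eta_l=\min(D_l,P)-\kappa I_l$ has expectation zero, and
\begin{equation}\label{eq:key}
\min(D_l,P)X_l=\kappa\,(u_{l+1}-u_l)+\eta_lX_l.
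\end{equation}
Put $A(\tau)=\int_{t_1}^{t_1+\tau}\Delta(t)\,\mathrm{d}t$. Summing over $N$ frames gives
\[
\frac{A(NP)}{NP}=\frac1N\sum_{l=1}^Nw_l+\frac P2+\kappa+\frac{R_N}{NP},
\qquad
R_N=\kappa\,(u_{N+1}-NP-u_1)+\sum_{l=1}^N\eta_lX_l.
\]
Here $u_{N+1}-NP=t_1-w_{N+1}-X_{N+1}$ has bounded second moment. So do the terms $\eta_lX_l$, and they are orthogonal because $\eta_l$ is centered and independent of $D_1,\ldots,D_{l-1}$. Hence $\E(R_N^2)=O(N)$.

It follows that $\sum_{r\geq1}(R_{r^2}/r^2)^2$ has finite expectation, so $R_{r^2}/r^2\to0$ almost surely. Thus $A(\tau)/\tau$ tends to \eqref{eq:frames} along $\tau=r^2P$. Since $A$ is nondecreasing and $(r+1)^2/r^2\to1$, it does so along all real $\tau\to\infty$.
\end{proof}

\begin{lemma}\label{lem:frac}
Let $\alpha\in\mathbb R$. The sequence $([\rho i+\alpha])_{i\geq1}$ has mean $\frac12+\frac{2[d\alpha]-1}{2d}$ if $\rho=c/d$ in lowest terms, and mean $\frac12$ if $\rho$ is irrational.
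\end{lemma}
\begin{proof}
We use that the average of a finite arithmetic progression is the midpoint of its two ends.

If $\rho=c/d$, the sequence has period $d$, and $ci$ meets every residue modulo $d$ once per period. The values in a period are therefore the points of $\alpha+\frac1d\mathbb Z$ in $[0,1)$. They form a progression from $[d\alpha]/d$ to $[d\alpha]/d+1-1/d$, whose midpoint is the stated value.

If $\rho$ is irrational, fix an integer $M\geq2$. Two of the numbers $0,[\rho],\ldots,[M\rho]$ are less than $1/M$ apart, so $j\rho\equiv\pm h\pmod1$ for some $j\geq1$ and $0<h<1/M$. Split the sequence according to $i\bmod j$. Each of the $j$ subsequences crosses $[0,1)$ in steps of size $h$, wraps around, and crosses again. A complete crossing is a progression with one end in $[0,h)$ and the other in $[1-h,1)$, so its average is within $h/2$ of $\frac12$. The first $N$ terms consist of complete crossings and at most $2j$ incomplete ones, each with at most $1/h+1$ terms. Every limit point of their average is thus within $1/(2M)$ of $\frac12$, and $M$ is arbitrary.
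\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:policy}, it suffices to compute the average age of LCFS. Apply Lemma~\ref{lem:frames} with one frame per channel use, so that $P=1/\mu$. The delay is $\infty$ with probability $\epsilon$ and $0$ otherwise, whence
\[
\frac P2+\kappa=\frac1{2\mu}+\frac{\epsilon}{\mu(1-\epsilon)}=\frac{1+\epsilon}{2\mu(1-\epsilon)}.
\]
At time $iT_c$ the newest message has index $\lfloor\rho i-\lambda t_0^s\rfloor$, so its age is $[\rho i-\lambda t_0^s]/\lambda$. Lemma~\ref{lem:frac} with $\alpha=-\lambda t_0^s$ evaluates $\bar w$, and \eqref{eq:frames} becomes \eqref{eq:irr} or \eqref{eq:rat}.
\end{proof}

\begin{remark}
The periodicity of the source was used only to evaluate $\bar w$. For any deterministic generation times with bounded gaps, the optimal average age is $\bar w+\frac{1+\epsilon}{2\mu(1-\epsilon)}$, provided that the sender's age at the channel uses has a mean $\bar w$.
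\end{remark}

\section{Optimal Age with Unequal Source \& Channel Alphabets}\label{sec:diff}
As in \cite{NTN}, we now take $\lambda=\mu=1$, $\mathcal V=\mathbb F_q$ and $\mathcal U=\mathbb F_q^k$. For $n\geq k$, an \emph{$(n,k)$-scheme} groups the channel uses into blocks of length $n$. Block $l$ begins at time $t_l=(l-1)n+1$ and carries $\mathbf x^T\mathbf G_l$, where $\mathbf x$ is the newest message at time $t_l$ and $\mathbf G_l$ is a $k\times n$ matrix. We write $\Delta_\epsilon^{lin}$ for the optimal average age among all such schemes, with $n$ free.

Distinct blocks carry distinct messages. Hence the message of block $l$ can be decoded exactly when the columns of $\mathbf G_l$ at the unerased positions so far have rank $k$. Let $B_l\in\{1,\ldots,n,\infty\}$ be the first position in the block at which this happens, with $\infty$ meaning never.

This is the setting of Lemma~\ref{lem:frames}, with $P=n$, $D_l=B_l-1$ and $w_l=\theta:=[-t_0^s]$. If the $B_l$ are i.i.d. copies of a variable $B$ with $\Prob(B\leq n)>0$, the average age is therefore almost surely
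\begin{equation}\label{eq:block}
\Phi_n(B):=\theta+\frac n2+\frac{\E(\min(B-1,n))}{\Prob(B\leq n)}
=\theta+\frac n2+\frac{n-\sum_{j=1}^n\Prob(B\leq j)}{\Prob(B\leq n)}.
\end{equation}

\subsection{The Optimal Policy}
Let $\tilde B_l$ be the position of the $k$th unerased letter in block $l$, or $\infty$ if there is none. These variables are i.i.d. Put $\Delta_n^{lb}=\Phi_n(\tilde B_1)$. This is the lower bound of \cite{NTN}, with the offset $\theta$ included, and it does not depend on $q$. Recall that a matrix generates a \emph{maximum distance separable} (MDS) code when any $k$ of its columns are linearly independent.

\begin{thm}[\cite{NTN}]\label{thm:mds}
Every $(n,k)$-scheme has average age at least $\Delta_n^{lb}$ almost surely. Equality holds if every $\mathbf G_l$ generates an MDS code.
\end{thm}
\begin{proof}
Rank $k$ requires $k$ columns, so $B_l\geq\tilde B_l$, with equality for MDS codes. Delaying deliveries cannot lower the age at any time. Now apply \eqref{eq:block} to the system that delivers at the positions $\tilde B_l$.
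\end{proof}

\subsection{Average Age of Random Codes}
In the \emph{random $(n,k)$-scheme}, the columns of all the $\mathbf G_l$ are independent and uniform on $\mathbb F_q^k\setminus\{0\}$, and are known at both ends. The $B_l$ are then i.i.d. Let $B=B_1$ and $\epsilon_p=\Prob(B>n)<1$, and let $T$ have the law of $B$ conditioned on $B\leq n$.

\begin{thm}[\cite{NTN}]\label{thm:random}
The average age of the random $(n,k)$-scheme is almost surely
\[
\Delta_n=\E(T)-1+\frac{n(1+\epsilon_p)}{2(1-\epsilon_p)}+[-t_0^s].
\]
\end{thm}
\begin{proof}
Substitute $\E(\min(B-1,n))=(1-\epsilon_p)(\E(T)-1)+n\epsilon_p$ in \eqref{eq:block}.
\end{proof}

\subsection{Near-Optimality of Random Codes}
\begin{thm}\label{thm:opt}
For $q\geq3$ and all $n\geq k$,
\begin{equation}\label{eq:ratio}
\Delta_n^{lb}\leq\Delta_n\leq\frac q{q-2}\,\Delta_n^{lb},
\end{equation}
and consequently
\begin{equation}\label{eq:chain}
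\min_{n\geq k}\Delta_n^{lb}\leq\Delta_\epsilon^{lin}\leq\min_{n\geq k}\Delta_n\leq\frac q{q-2}\min_{n\geq k}\Delta_n^{lb}.
\end{equation}
In particular, as $q\to\infty$ we recover the conclusions of \cite{NTN}: $\Delta_n\to\Delta_n^{lb}$ for each $(n,k)$, and $\min_{n\geq k}\Delta_n-\Delta_\epsilon^{lin}\to0$.
\end{thm}
\begin{proof}
The lower bound in \eqref{eq:ratio} follows from Theorem~\ref{thm:mds}. A random column lies in the span of $s$ others with probability at most $(q^s-1)/(q^k-1)\leq q^{s-k}$. Summing over $0\leq s<k$, we see that $k$ random columns are linearly independent with probability at least $\pi=1-\frac1{q-1}$.

Write $F_j=\Prob(\tilde B_1\leq j)$. Applying the last bound to the first $k$ unerased columns gives $\Prob(B\leq j)\geq\pi F_j$ for $j\leq n$. By \eqref{eq:block},
\[
\Delta_n\leq\theta+\frac n2+\frac{n-\pi\sum_{j=1}^nF_j}{\pi F_n}
=\Delta_n^{lb}+\frac{n}{(q-2)F_n}.
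\]
Since $F_j\leq F_n\leq1$, we also have $\Delta_n^{lb}\geq\frac n2+\frac{n(1-F_n)}{F_n}\geq\frac n{2F_n}$. This proves \eqref{eq:ratio}.

The minima in \eqref{eq:chain} exist because $\Delta_n\geq\Delta_n^{lb}\geq n/2$. The first inequality is Theorem~\ref{thm:mds}. For the second, Theorem~\ref{thm:random} and Fubini's theorem provide a fixed sequence of matrices whose average age is $\Delta_n$ almost surely. The third follows from \eqref{eq:ratio}. The limits follow because $\Delta_n^{lb}$ does not depend on $q$.
\end{proof}

\section{Conclusion}
We have derived the optimal average age of \cite{NTN} by writing it as the sender's mean age at the channel uses plus a term that depends on the channel alone. The first part is an average of arithmetic progressions, and the second comes from a telescoping sum. For block codes, the same decomposition gives the age of MDS and random codes, and bounds their ratio uniformly in $n$, $k$ and $\epsilon$.

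\end{document}
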